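# Relative braid group actions for all quantum symmetric Kac–Moody pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the relative braid group action on the ıquantum group of an arbitrary generalized Satake diagram of symmetrizable Kac–Moody type, and on its universal version. For Satake diagrams this was conjectured by Wang and Zhang. We also show that the braid group acts naturally on every integrable module over the ıquantum group, and that the symmetries, suitably rescaled, preserve integral forms. These last two results were previously known only for (locally) quasi-split pairs, even in finite type.

## 1. Introduction

Let $(U,U^\imath)$ be a quantum symmetric pair. Kolb and Pellegrini [KP] conjectured that in finite type the braid group of the relative Weyl group acts on $U^\imath$. Lu and Wang [LW1] constructed such an action by reflection functors on ıHall algebras. Their theorem covers the universal ıquantum groups of Dynkin ıquivers, which are of type ADE and *quasi-split*: the Satake diagram has no black nodes. The strongest later results are the following.

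* Wang and Zhang [WZ1] constructed the action for all Satake diagrams of **finite type**, using quasi $K$-matrices. Their proof uses a case-by-case computation in rank two. They conjectured the same result for all Kac–Moody types [WZ1, §1.5].
* In **Kac–Moody type**, Lu and Wang [LW2] constructed symmetries for many quasi-split pairs. Zhang [Zh] constructed the symmetries attached to white nodes *not adjacent to any black node*, and proved their braid relations.
* Wang and Zhang [WZ2] obtained actions on **integrable $U^\imath$-modules** and on **integral forms** for (locally) quasi-split pairs. They left the other types open.

We remove the restriction on the diagram from all of these results. For every generalized Satake diagram of symmetrizable Kac–Moody type we prove:

* the relative braid group acts on $U^\imath$ (Theorem A) and on the universal ıquantum group (Theorem D);
* it acts compatibly on all integrable $U^\imath$-modules, including those that are not restrictions of $U$-modules (Theorem B);
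* the rescaled symmetries preserve integral forms, in particular over $\mathbb Z[q,q^{-1}]$ (Theorem C).

The automorphisms are defined by the formula of [WZ1]. Two new observations replace the rank two computations. First, a twisted adjoint action shows that Lusztig's element $T_{w_J}(F_j)$ lies in the $U^\imath_J$-bimodule generated by $F_j$. Second, there is an automorphism that fixes both $U^\imath_J$ and the braid operator, and carries one summand of the generator $B_j$ to the other. The same automorphism shows that the braid operators commute with all $U^\imath$-module maps, and the braid relations follow from this.

Our description of the operators is recursive. We do not obtain closed formulas in ıdivided powers like those of [WZ2] in the quasi-split case.

## 2. Setting and results

### 2.1. Quantum groups

We follow [Lu1]. Let $\mathbb F$ be the algebraic closure of $\mathbb Q(q)$, with a compatible choice of powers $q^r$, $r\in\mathbb Q$. Fix a Cartan datum $I$ and a root datum with weight lattice $\Lambda$ and coweight lattice $\Lambda^\vee$. The simple roots $\alpha_i$ are linearly independent, and so are the simple coroots $h_i$. Put $d_i=(\alpha_i,\alpha_i)/2$ and $q_i=q^{d_i}$. For $J\subseteq I$ put $Q_J=\sum_{j\in J}\mathbb Z\alpha_j$ and $Q_J^+=\sum_{j\in J}\mathbb N\alpha_j$, and let $Q=Q_I$.

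The quantum group $U$ has generators $E_i,F_i$ and $K_h$ ($h\in\Lambda^\vee$). Put $K_i=K_{d_ih_i}$, and $K_\mu=\prod K_i^{m_i}$ for $\mu=\sum m_i\alpha_i$. The coproduct is given by
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .$$
Let $U_J$ be generated by $E_j,F_j,K_j^{\pm1}$ ($j\in J$), and let $L_J$ be generated by $U_J$ and all $K_h$. Let $\sigma$ be the anti-involution fixing $E_i,F_i$ and inverting $K_h$.

Write $T_i$ for Lusztig's $T''_{i,1}$, both on $U$ and on modules. If $w\alpha_i=\alpha_j$, then $T_w(E_i)=E_j$ and $T_w(F_i)=F_j$. For $J$ of finite type, let $w_J$ be the longest element of $W_J$, put $T_J=T_{w_J}$, and define $j^*$ by $w_J\alpha_j=-\alpha_{j^*}$ for $j\in J$. Then
$$T_J(E_j)=-F_{j^*}K_{j^*},\qquad T_J(F_j)=-K_{j^*}^{-1}E_{j^*},\qquad \sigma T_J\sigma=T_J^{-1}.\tag{2.1}$$

### 2.2. Quantum symmetric pairs

A *generalized Satake diagram* [RV] consists of a subset $X\subseteq I$ of finite type and an involution $\tau$ of the Cartan datum such that:

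* $\tau(X)=X$, and $w_X\alpha_k=-\alpha_{\tau k}$ for $k\in X$;
* if $i=\tau i\notin X$, the component of $i$ in $X\cup\{i\}$ is not of type $A_2$.

Every Satake diagram satisfies these conditions. Nodes in $X$ are *black* and the others are *white*. As usual, we assume that $\tau$ extends compatibly to involutions of $\Lambda$ and $\Lambda^\vee$. Extend $(\alpha_i,\lambda)=d_i\langle h_i,\lambda\rangle$ to a symmetric $\tau$-invariant $\mathbb Q$-valued form on $\Lambda$. This form is $W$-invariant.

The involution $\theta=-w_X\tau$ fixes $Q_X$ pointwise. For $\beta\in Q$, let $\operatorname{ht}_\circ\beta$ be the sum of its coefficients at white nodes. Then $\operatorname{ht}_\circ\theta\beta=-\operatorname{ht}_\circ\beta$.

For white $i$ fix $c_i\in\mathbb F^\times$, with $c_i=c_{\tau i}$ whenever $(\alpha_i,\theta\alpha_i)=0$. Put
$$Y_i=c_i\,T_X(E_{\tau i})K_i^{-1},\qquad B_i=F_i+Y_i,$$
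and put $B_k=F_k$ for $k\in X$. Let $U^{\imath0}$ be spanned by the $K_h$ with $\theta h=h$, and let $H=U_XU^{\imath0}$.

A *subdiagram* is a $\tau$-stable set $J$ with $X\subseteq J\subseteq I$. We call it *finite* if it is of finite type. Let $U_J^\imath$ be generated by $H$ and the $B_j$, $j\in J$. The ıquantum group is $U^\imath=U_I^\imath$.

For white $i$ put $X[i]=X\cup\{i,\tau i\}$. Let $I'$ consist of $X$ and the white $i$ for which $X[i]$ is finite. For a finite subdiagram $J$ put $r_J=w_Jw_X$, and write $r_i=r_{X[i]}$. The *relative Weyl group* is
$$W^\circ=\langle r_i: i\in I'\setminus X\rangle\subseteq W .$$
Let $m_{ij}$ be the order of $r_ir_j$, and let $\mathrm{Br}(W^\circ)$ be the corresponding Artin group, with one generator for each $\tau$-orbit in $I'\setminus X$. A word $r_{i_1}\cdots r_{i_m}$ is *reduced* if the lengths in $W$ add up.

Put $c_i^\diamond=-q^{-(\alpha_i,\alpha_i-\theta\alpha_i)/2}$. Choose $\eta_i=\eta_{\tau i}\in\mathbb F^\times$ so that the scalars $z_i=\eta_i^2c_i/c_i^\diamond$ satisfy
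$$z_iz_{\tau i}=1,\qquad z_i=1\ \text{ if }c_i=c_{\tau i}.$$
Put $\eta_k=z_k=1$ for $k\in X$. Extend $\alpha_i\mapsto\eta_i$ and $\alpha_i\mapsto z_i$ to characters $\eta$ and $z$ of $\Lambda$.

### 2.3. The braid operators

Let $\mathcal C$ be the category of $\Lambda$-weight $U$-modules on which $E_j,F_j$ act locally nilpotently for $j\in I'$. For a finite subdiagram $J$, every object of $\mathcal C$ is a sum of finite-dimensional $L_J$-modules.

Let $\widehat U$ be the algebra of endomorphisms of the forgetful functor from $\mathcal C$ to vector spaces. It contains $U$, the $T_j$ for $j\in I'$, and every function on $\Lambda$, acting by scalars on weight spaces.

For a finite subdiagram $J$, the *quasi $K$-matrix* is the unique sum $\Upsilon_J=\sum_{\mu\in Q_J^+}\Upsilon_J^\mu$, with $\Upsilon_J^\mu\in U_\mu^+$ and $\Upsilon^0_J=1$, such that
$$B_i\Upsilon_J=\Upsilon_J\,\sigma\tau(B_{\tau i})\qquad(i\in J).\tag{2.2}$$
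It commutes with $U_X$. It originates in [BW1, BK]. For this generality and form, see [AV, Theorem 7.4], [WZ1, §3] and [KY2].

Both $B_i$ and $\sigma\tau(B_{\tau i})$ have degree $-\alpha_i$ modulo $(1-\theta)Q$. Uniqueness therefore gives
$$\Upsilon_J^\mu\ne0\ \Longrightarrow\ \mu\in(1-\theta)Q,\quad\text{and hence }\mu=0\text{ or }\operatorname{ht}_\circ\mu\ge2.\tag{2.3}$$
In particular, $\Upsilon_J$ commutes with $H$. Define invertible elements of $\widehat U$ by
$$\mathsf T_w=\eta^{-1}T_w\eta,\qquad \mathbf t_J=\mathsf T_{r_J}\Upsilon_J^{-1},\qquad \mathbf t_i=\mathbf t_{X[i]} .$$

**Theorem A.**

1. For every finite subdiagram $J$ we have $\mathbf t_JU^\imath\mathbf t_J^{-1}=U^\imath$.
2. For a reduced word $w=r_{i_1}\cdots r_{i_m}$, the product $\mathbf t_w=\mathbf t_{i_1}\cdots\mathbf t_{i_m}$ depends only on $w$, and $\mathbf t_{r_J}=\mathbf t_J$. The $\mathbf t_i$ satisfy the relations of $\mathrm{Br}(W^\circ)$.
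3. Put $\mathbf T_w=\operatorname{Ad}\mathbf t_w$. The $\mathbf T_{r_i}$ and the $T_k$ ($k\in X$) define an action of $\mathrm{Br}(W_X)\rtimes\mathrm{Br}(W^\circ)$ on $U^\imath$.
4. If $w\in W^\circ$ and $w\alpha_i=\alpha_j$ for white $i,j$, then $\mathbf T_w(\eta_iB_i)=\eta_jB_j$.

The identity $\mathbf t_{r_J}=\mathbf t_J$ is the factorization of $\Upsilon_J$ conjectured in [DK] and proved for Satake diagrams in [WZ1].

### 2.4. Modules

Let $\Lambda^\imath=\Lambda/(1-\theta)\Lambda$, with projection $\lambda\mapsto\bar\lambda$. The algebra $U^\imath$ is $\Lambda^\imath$-graded. An *ıweight module* is a $\Lambda^\imath$-graded $U^\imath$-module $N$ in which $K_h\in U^{\imath0}$ acts on $N_{\bar\lambda}$ by $q^{\langle h,\lambda\rangle}$. A *morphism* is a degree-preserving $U^\imath$-linear map.

Call $i$ *split* if $\theta\alpha_i=-\alpha_i$. For $m\ge-1$ put
$$P_{i,m}=\prod_{a=0}^m\bigl(B_i-\sqrt{q_ic_i}\,[m-2a]_i\bigr)\quad(i\text{ split}),\qquad P_{i,m}=B_i^{m+1}\quad(\text{otherwise}).$$
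An ıweight module $N$ is *integrable* if:

* the $E_k$, $k\in X$, act locally nilpotently;
* for $i\in I'$ and $n\in N_{\bar\lambda}$, we have $P_{i,m}n=0$ for all large $m\equiv\langle h_i,\lambda\rangle\pmod 2$.

This class is closed under direct sums and graded subquotients, and it contains $\mathcal C$ (see §6). It therefore contains the integrable modules of Watanabe [Wa].

A weight vector $v$ of a $U$-module is a *top vector* if $E_iU_Xv=0$ for all white $i$.

**Theorem B.** For each $w\in W^\circ$ there is a unique family of linear operators on the integrable $U^\imath$-modules that commutes with all morphisms and agrees with $\mathsf T_w$ on the top vectors of objects of $\mathcal C$. On $\mathcal C$ this family is $\mathbf t_w$, and we denote it by $\mathbf t_w$ in general. These operators are invertible, the $\mathbf t_i$ satisfy the braid relations, and
$$\mathbf t_w(bn)=\mathbf T_w(b)\,\mathbf t_w(n)\qquad(b\in U^\imath).$$

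### 2.5. Integral forms and the universal algebra

Let $1_\lambda$ and $1_\zeta$ be the projections onto weight $\lambda\in\Lambda$ and ıweight $\zeta\in\Lambda^\imath$. We regard the modified algebras $\dot U=\sum U1_\lambda$ and $\dot U^\imath=\sum U^\imath1_\zeta$ as subalgebras of $\widehat U$.

Let $R\subseteq\mathbb F$ be a subring containing $q^{\pm1}$ and all $c_i^{\pm1}$. Let ${}_R\dot U$ be the $R$-span of Lusztig's integral form. Following [BW2], put
$${}_R\dot U^\imath=\{u\in\dot U^\imath: u1_\lambda\in{}_R\dot U\text{ for all }\lambda\}.$$
Define ${}_R\dot L_J$ and ${}_R\dot U_J^\imath$ in the same way.

Let $o_i$ be the order of $\eta_i$ in $\mathbb F^\times/R^\times$. It divides $4$, because $\eta_i^4=(c_i^\diamond)^2/(c_ic_{\tau i})$. For $i\in I'\setminus X$ put $a_i(\lambda)=\operatorname{ht}_\circ(\lambda-r_i\lambda)$, and let $\bar a_i(\lambda)\in\{0,\dots,o_i-1\}$ be its residue modulo $o_i$.

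**Theorem C.** The number $\bar a_i(\lambda)$ depends only on $\bar\lambda$. The operators $\dot{\mathbf t}_i=\mathbf t_i\,\eta_i^{-\bar a_i}$ have the following properties.

1. For every vector $n$ of an integrable $U^\imath$-module, $\dot{\mathbf t}_i^{\pm1}n\in{}_R\dot U^\imath_{X[i]}\,n$.
2. Conjugation by $\dot{\mathbf t}_i$ is an automorphism of ${}_R\dot U^\imath$.
3. The $\dot{\mathbf t}_i$ satisfy the braid relations, provided that $\eta_i=\eta_j$ whenever $m_{ij}$ is odd.

If all $c_i\in\pm q^{\mathbb Z}$, one may take $R=\mathbb Z[q,q^{-1}]$. The proviso in (3) can be met whenever $\{c_i,c_{\tau i}\}=\{c_j,c_{\tau j}\}$ for odd $m_{ij}$. If $R$ contains all $\eta_i$, then $\dot{\mathbf t}_i=\mathbf t_i$ and no proviso is needed.

For $c=c^\diamond$ and $\eta=1$, the universal ıquantum group $\widetilde U^\imath$ of [LW1, WZ1] embeds in $U^\imath\otimes\mathbb F[Q]$; see §8.

**Theorem D.** The automorphisms $\mathbf T_w\otimes w$ ($w\in W^\circ$) and $T_k\otimes s_k$ ($k\in X$) restrict to automorphisms of $\widetilde U^\imath$. Hence $\mathrm{Br}(W_X)\rtimes\mathrm{Br}(W^\circ)$ acts on $\widetilde U^\imath$.

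## 3. Preliminaries

### 3.1. Quoted results

Besides standard facts from [Lu1] and the existence of $\Upsilon_J$, we use three known results.

**(Q1)** [Ko, Lemma 3.5 and Proposition 5.2]. If $J$ is of finite type and $j\notin J$, then $T_J(E_j)\in\operatorname{ad}(U_J^+)(E_j)$, where $\operatorname{ad}(u)x=u_{(1)}xS(u_{(2)})$. Consequently,
$$\Delta(B_i)=B_i\otimes K_i^{-1}+1\otimes F_i+\sum_s u_sK_{\mu_s-\alpha_i}\otimes x_sK_i^{-1},\tag{3.1}$$
with $u_s\in U_X^+$, $x_s\in U^+_{\mu_s}$ and $\mu_s\in\alpha_{\tau i}+Q_X^+$. The sum is empty for black $i$. Each $\mu_s-\alpha_i$ is $\theta$-fixed, so $\Delta(U^\imath_J)\subseteq U_J^\imath\otimes L_J$ for every subdiagram $J$.

**(Q2)** [Ko, Proposition 6.2], and [KY1] for generalized Satake diagrams. If the monomials $F_{\mathbf j}=F_{j_1}\cdots F_{j_n}$, $\mathbf j\in\mathcal J$, form a basis of $U^-$, then $U^\imath=\sum_{\mathbf j\in\mathcal J}B_{\mathbf j}U_X^+U^{\imath0}$.

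**(Q3)** [BW1, BeW]. Let $i$ be split. Then $P_{i,m}$ kills the simple $U_{\{i\}}$-module of highest weight $m$. If $\langle h_i,\lambda\rangle\equiv m\pmod2$, the ıdivided powers
$$P_{i,m}1_\lambda/[m+1]_i!\qquad\text{and}\qquad B_iP_{i,m}1_\lambda/[m+2]_i!$$
lie in ${}_R\dot U$.

The sources state (Q3) for $c_i=q_i^{-1}$. The general case follows because each weight component is homogeneous in $c_i$. Statements (Q2) and (2.2) amount to identities polynomial in the $c_i$, so they hold over $\mathbb F$.

### 3.2. The relative Weyl group

Apart from the claim about $z$, the next lemma is essentially due to Lusztig [Lu2, Chapter 25]. We include a proof.

**Lemma 1.**

(a) We have $r_i^2=1$. Every $w\in W^\circ$ permutes $\{\alpha_k:k\in X\}$, commutes with $\tau$ and $w_X$, and fixes $z$.

(b) Let $w\in W^\circ$ and $i\in I'\setminus X$. Then $\ell(wr_i)=\ell(w)\pm\ell(r_i)$, where the sign is that of the root $w\alpha_i$. Every $w\in W^\circ$ has a reduced word.

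(c) We have $r_J\in W^\circ$ for every finite subdiagram $J$. If $2\le m_{ij}<\infty$, then $J=X[i]\cup X[j]$ is finite, and both alternating words in $r_i,r_j$ with $m_{ij}$ letters are reduced words for $r_J$.

*Proof.* (a) Let $J=X[i]$ and let $C$ be the component of $i$ in $J$. We first show that $i^*\in\{i,\tau i\}$.

Since $\tau$ preserves each component of $X$, the case $\tau C\ne C$ forces $C=\{i\}$. Suppose that $\tau C=C$ and $i^*\notin\{i,\tau i\}$. Then $C$ has type $A_n$, $D_{2n+1}$ or $E_6$, and $\tau|_C=\mathrm{id}$. The components of $C\setminus\{i\}$ then have longest element $-1$, so they have type $A_1$ or $D_{2m}$. As $i^*\ne i$, this forces $C=A_2$, which is excluded.

Thus $X^*=X$, which gives all the claims except the one about $z$.

If $z_i=1$, then $z$ is trivial on $Q_J$. Otherwise $\tau i\ne i$ and $(\alpha_i,w_X\alpha_{\tau i})\ne0$, so $\tau i\in C$. The type of $C$ is not $D_{2n}$, since $X$ would then have a component of type $A_{2n-2}$ fixed pointwise by $\tau$. Hence $*=\tau$ on $C$. The element $\lambda-w_J\lambda\in Q_J$ is $*$-invariant, so its coefficients at $i$ and $\tau i$ agree. Therefore $z(\lambda-w_J\lambda)=1$.

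(b) A root outside $Q_X$ has the sign of its white height. By (a),
$$\operatorname{ht}_\circ(w\beta)=\operatorname{ht}_\circ(\beta)\operatorname{ht}_\circ(w\alpha_i)\qquad(\beta\in Q_{X[i]}).\tag{3.2}$$
If $w\alpha_i>0$, then $w$ is positive on all simple roots of $X[i]$. So $w$ is minimal in $wW_{X[i]}$, and the lengths add. If $w\alpha_i<0$, then $wr_i\alpha_i>0$ by (3.2), and we apply the first case to $wr_i$.

Every $w\ne1$ in $W^\circ$ sends some $\alpha_i$ with $i\in I'\setminus X$ to a negative root. Reduced words therefore exist by induction on length.

(c) Let $J\subseteq I'$ be a subdiagram for which $D=\langle r_i:i\in J\setminus X\rangle$ is finite. By (b), a longest element of $D$ sends every white simple root of $J$ to a negative root. Its inversions are therefore all the positive roots of $J$ outside $Q_X$. Hence $J$ is finite, and this element is $r_J$.

Now suppose $D=\langle r_i,r_j\rangle$. Its Cayley graph is a $2m_{ij}$-gon. By (b) there are two length-decreasing paths from $r_J$ to $1$, starting with $r_i$ and $r_j$ respectively. They are the two arcs of the polygon. They give alternating reduced words for $r_J$ with $m_1$ and $m_2$ letters, where $m_1+m_2=2m_{ij}$. If $m_1\ge m_2+2$, the first word would have greater total length than the second. Hence $m_1=m_2$. ∎

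If $w\in W^\circ$ and $w\alpha_k=\alpha_{k'}$ with $k\in X$, then $T_wT_k=T_{k'}T_w$. In particular, $T_w$ commutes with $T_X$, and $T_J=T_XT_{r_J}$.

### 3.3. Normalization

The automorphism $\operatorname{Ad}\eta$ sends $\eta_iB_i$ to the generator with parameter $z_ic_i^\diamond$. By uniqueness it matches the quasi $K$-matrices, and it sends $\mathsf T_w$ to $T_w$. It also preserves integrability, and $\eta$ preserves top vectors.

**In §§4–6 we therefore assume that $\eta=1$ and $c_i=z_ic_i^\diamond$.**

## 4. The operators normalize $U^\imath$

Fix a finite subdiagram $J$, and put
$$\Upsilon=\Upsilon_J,\qquad \mathbf k=T_J\Upsilon^{-1}=T_X\mathbf t_J .$$

### 4.1. An automorphism fixing $\mathbf k$

For an automorphism $\psi$ of $U$, let $M^\psi$ be the module $M$ with $u$ acting as $\psi(u)$. If this twist preserves $\mathcal C$, extend $\psi$ to $\widehat U$ by letting $\psi(x)$ act on $M$ as $x$ acts on $M^\psi$.

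Define an automorphism $\omega$ by
$$\omega(E_i)=-q_iF_i,\qquad\omega(F_i)=-q_i^{-1}E_i,\qquad\omega(K_h)=K_{-h},$$
and define functions on $\Lambda$ by
$$\delta(\lambda)=q^{-(\lambda,\lambda)/2},\qquad\gamma(\lambda)=z(\lambda)q^{-(\lambda,\theta\lambda)/2},\qquad\kappa=\gamma\delta .$$
For $u\in U$ of weight $\beta$ we have
$$\delta u\delta^{-1}=q^{(\beta,\beta)/2}K_{-\beta}u,\qquad \gamma u\gamma^{-1}=z(\beta)q^{(\beta,\theta\beta)/2}K_{-\theta\beta}u.\tag{4.1}$$
By Lemma 1, these three functions commute with $T_X$ and $T_J$. Checking on generators with (2.1) gives
$$T_J(\omega(u))=\delta\,u^*\delta^{-1}\qquad(u\in U_J),\tag{4.2}$$
where $u\mapsto u^*$ is the diagram automorphism induced by $j\mapsto j^*$.

The same computation for a single node $j\in I'$ shows that $\omega$ agrees with $\operatorname{Ad}(T_j^{-1}\delta)$ on $U_{\{j\}}$. The operator $T_j$ depends only on the $U_{\{j\}}$-module structure and commutes with $T_j^{-1}\delta$. Hence $\omega(T_j)=T_j$ in $\widehat U$.

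Now put
$$\phi=\operatorname{Ad}(\gamma T_X^{-1})\circ\tau\omega,\qquad\vartheta=\operatorname{Ad}(\Upsilon)\circ\phi .$$
The map $\phi$ is a normalization of the twist used by Appel and Vlaar [AV].

**Proposition 2.**

(a) The automorphism $\phi$ fixes $H$ pointwise, and it fixes $T_J$ and the $T_k$ ($k\in X$). For white $j$ we have $\phi(Y_j)=F_j$ and $\phi(B_j)=\sigma\tau(B_{\tau j})$.

(b) The automorphism $\vartheta$ of $\widehat U$ fixes $U_J^\imath$ pointwise, and it fixes $\mathbf k$. For $j\notin J$ we have $\vartheta(Y_j)=F_j$.

*Proof.* (a) Put $c_k=-1$ for $k\in X$, so that $c_j=-z_jq_j^{-1}q^{(\alpha_j,\theta\alpha_j)/2}$ for all $j\in I$. By (4.1),
$$\phi(F_j)=c_{\tau j}K_jT_X^{-1}(E_{\tau j}),\qquad\phi(E_j)=c_{\tau j}^{-1}T_X^{-1}(F_{\tau j})K_j^{-1},\qquad\phi(K_h)=K_{\theta h}.$$
By (2.1) for $X$, the map $\phi$ fixes $H$ pointwise, and hence it fixes each $T_k$, $k\in X$. It fixes $T_J$ because each of $\tau$, $\omega$, $\operatorname{Ad}T_X$ and $\operatorname{Ad}\gamma$ does. For white $j$,
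$$\phi(Y_j)=c_j\,T_X(\phi(E_{\tau j}))\,K_{w_X\alpha_{\tau j}}=F_j .$$
Adding $\phi(F_j)$ gives $\phi(B_j)=\sigma\tau(B_{\tau j})$.

(b) By (a) and (2.2), $\vartheta$ fixes $U_J^\imath$. For $j\notin J$ the element $F_j$ commutes with $\Upsilon$, so $\vartheta(Y_j)=F_j$.

Let $\pi(i)=\tau(i^*)$ for $i\in J$. This diagram automorphism commutes with $\tau$ and preserves $X$. It also preserves the parameters, since $z_{\pi i}=z_{i^*}^{-1}=z(w_J\alpha_i)=z_i$. Hence $\pi(B_i)=B_{\pi i}$, and $\pi(\Upsilon)=\Upsilon$ by uniqueness. By (4.2),
$$T_J\,\phi(u)\,T_J^{-1}=\operatorname{Ad}(T_X^{-1}\kappa)(\pi(u))\qquad(u\in U_J).\tag{4.3}$$

The function $\kappa$ is invariant under translation by $(1-\theta)Q$, so it commutes with $\Upsilon$ by (2.3). The operator $T_X$ commutes with $\Upsilon$ because $\Upsilon$ is $U_X$-linear. Applying (4.3) to each $\Upsilon^\mu$ and summing gives $\phi(\Upsilon)=T_J^{-1}\Upsilon T_J$. Therefore
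$$\vartheta(\mathbf k)=\Upsilon\,T_J\,(T_J^{-1}\Upsilon^{-1}T_J)\,\Upsilon^{-1}=\mathbf k.\qquad∎$$

### 4.2. A generation lemma

**Lemma 3.** Let $V$ be an $L_J$-module generated by a highest weight vector $v_0$, and let $M$ be a $U^\imath_J$-module. Then $M\otimes v_0$ generates the $U_J^\imath$-module $M\otimes V$.

*Proof.* By (3.1), for a weight vector $v$ and $i\in J$,
$$m\otimes F_iv=B_i(m\otimes v)-B_im\otimes K_i^{-1}v-\sum_su_sK_{\mu_s-\alpha_i}m\otimes x_sK_i^{-1}v .$$
Each $x_s$ raises weights. The claim follows by induction on the depth of the weight of $v$ below that of $v_0$. ∎

### 4.3. Proof of Theorem A(1)

**Step 0. For $k\in X$, the operator $T_k$ normalizes $U^\imath$ and $U_J^\imath$.** It normalizes $H$. For white $j$, Lusztig's formulas give $T_k^{\pm1}(F_j)=\sum aF_ja'$ with $a,a'\in U_X$. Applying $\phi^{-1}$ gives $T_k^{\pm1}(Y_j)=\sum aY_ja'$. Adding the two identities gives $T_k^{\pm1}(B_j)=\sum aB_ja'$.

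It now suffices to show that $\mathbf k$ normalizes $U^\imath$.

**Step 1. The operator $\mathbf k$ normalizes $U_J^\imath$.** On $H$, conjugation by $\mathbf k$ is $T_J=T_XT_{r_J}$, which maps $H$ onto $H$. Let $i\in J$ be white and put $l=\pi i$. Since $\Upsilon^{-1}B_i\Upsilon=\phi(B_i)$, formulas (4.3) and (4.1) give
$$T_X(\mathbf kB_i\mathbf k^{-1})=\kappa B_l\kappa^{-1}=z_l^{-1}q^{(\alpha_l,\alpha_l+\theta\alpha_l)/2}K_{\alpha_l+\theta\alpha_l}B_l .\tag{4.4}$$
Together with Step 0, this proves the claim.

**Step 2. For $j\notin J$, the element $T_J(F_j)$ lies in $\mathcal N_j:=U_J^\imath F_jU_J^\imath$.** Let $U$ act on itself by $u\triangleright x=u_{(2)}xS^{-1}(u_{(1)})$. Then
$$E_i\triangleright x=[E_i,x]K_i^{-1},\qquad F_i\triangleright x=F_ix-K_i^{-1}xK_iF_i,\qquad ux=\sum(u_{(2)}\triangleright x)\,u_{(1)} .$$
Thus $V=L_J\triangleright F_j$ is a highest weight module with highest weight vector $F_j$. We have $\omega(\operatorname{ad}(u)x)=\omega(u)\triangleright\omega(x)$, and $\omega$ commutes with $T_J$. So (Q1) gives $T_J(F_j)\in V$.

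The map $U_J^\imath\otimes V\to U$, $b\otimes v\mapsto vb$, is left $U_J^\imath$-linear. Lemma 3 with $M=U_J^\imath$ therefore gives $V\subseteq\mathcal N_j$. Explicitly, the recursion is
$$F_i\triangleright v=B_iv-(K_i^{-1}\triangleright v)B_i-\sum_s(x_sK_i^{-1}\triangleright v)\,u_sK_{\mu_s-\alpha_i}.\tag{4.5}$$

**Step 3. For $j\notin J$, both $\mathbf kF_j\mathbf k^{-1}$ and $\mathbf k^{-1}F_j\mathbf k$ lie in $\mathcal N_j$.** The first element equals $T_J(F_j)$, since $\Upsilon$ commutes with $F_j$.

For the second we use, as in [WZ1], the anti-homomorphism
$$\varrho=\operatorname{Ad}(\Upsilon)\circ\sigma\tau:U\to\widehat U.$$
It preserves $H$. It sends $B_{\tau i}$ to $B_i$ for $i\in J$, and $F_{\tau j}$ to $F_j$. Hence
$$\mathbf k^{-1}F_j\mathbf k=\Upsilon\,T_J^{-1}(F_j)\,\Upsilon^{-1}=\varrho(T_J(F_{\tau j}))\in\varrho(\mathcal N_{\tau j})=\mathcal N_j .$$

**Step 4.** For $j\notin J$, write $\mathbf k^{\pm1}F_j\mathbf k^{\mp1}=\sum aF_ja'$ with $a,a'\in U_J^\imath$. Apply $\vartheta^{-1}$. By Proposition 2(b), we get $\mathbf k^{\pm1}Y_j\mathbf k^{\mp1}=\sum aY_ja'$. Adding the two identities gives
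$$\mathbf k^{\pm1}B_j\mathbf k^{\mp1}=\sum aB_ja'\in U^\imath.\qquad∎$$

For example, let $X=\emptyset$, $\tau=\mathrm{id}$ and $\langle h_i,\alpha_j\rangle=-1$. Then (4.5) gives $T_i(F_j)=F_jB_i-q_iB_iF_j$. Hence $\mathbf T_{r_i}(B_j)=B_jB_i-q_iB_iB_j$, which is the formula of [LW1].

## 5. The operators commute with $U^\imath$-module maps

**Proposition 4.** Every morphism of ıweight modules between two objects of $\mathcal C$ commutes with $\mathbf t_J$.

*Proof.* Morphisms are $U_X$-linear, so they commute with $T_X$. It is therefore enough to treat $\mathbf k$. By local finiteness it suffices to consider degree-preserving $U_J^\imath$-linear maps between finite-dimensional weight $L_J$-modules. So we may assume that $I=J$ and that all modules are finite-dimensional.

Write $V(\nu)$ for the simple module with highest weight vector $v_\nu$. By Lemma 3, $V(\nu)=U^\imath v_\nu$.

Say that a morphism $f$ has *multiplier* $\chi\in\mathbb F$ if $f\mathbf k=\chi\,\mathbf kf$. Multipliers multiply under composition, and $U$-linear maps have multiplier $1$. We must show that every morphism has multiplier $1$.

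**Step 1. If $f:M\to M'$ has multiplier $\chi$, then so does $f\otimes\mathrm{id}_V$ for every $V$.** This map is a morphism because $U^\imath$ is a right coideal. We may assume that $V=V(\nu)$.

If $E_iv=0$, then $T_i(m\otimes v)=T_im\otimes T_iv$ by [Lu1, 5.3.4]. Iterating along a reduced word for $w_J$ gives $T_J(m\otimes v_\nu)=T_Jm\otimes T_Jv_\nu$. Also $u(m\otimes v_\nu)=um\otimes v_\nu$ for $u\in U^+$. Thus
$$\mathbf k(m\otimes v_\nu)=\mathbf km\otimes T_Jv_\nu .$$
So the maps $(f\otimes\mathrm{id})\mathbf k$ and $\chi\,\mathbf k(f\otimes\mathrm{id})$ agree on $M\otimes v_\nu$. Both are semilinear for the automorphism $\operatorname{Ad}\mathbf k$ of $U^\imath$. By Lemma 3 they are equal.

**Step 2. The map $\Upsilon:M^\phi\to M$ is a morphism with multiplier $1$.** A vector of weight $\lambda$ in $M$ has weight $\theta\lambda$ in $M^\phi$. So the map preserves degrees, by (2.3). Proposition 2(b) says that $\Upsilon\phi(x)=x\Upsilon$ for $x\in U^\imath$ and for $x=\mathbf k$.

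**Step 3. Every morphism to the trivial module $\mathbb F$ has multiplier $1$.** (Compare the invariance of spherical functions proved in [Me].)

Let $\Sigma$ be the set of dominant $\nu$ that admit a nonzero morphism $g_\nu:V(\nu)\to\mathbb F$. A $U^\imath$-linear functional on $V(\nu)$ is determined by its value at $v_\nu$. Hence $g_\nu(v_\nu)\ne0$, and so $\Sigma\subseteq(1-\theta)\Lambda$.

Since $\mathbf k$ acts as $1$ on $\mathbb F$, the automorphism $\operatorname{Ad}\mathbf k$ preserves the counit of $U^\imath$. Thus $g_\nu\mathbf k$ is again $U^\imath$-linear, and $g_\nu$ has a multiplier $\chi(\nu)$.

The morphism $g_{\nu'}\circ(g_\nu\otimes\mathrm{id})$ is nonzero on $v_\nu\otimes v_{\nu'}$. So $\Sigma$ is closed under addition, and Step 1 gives
$$\chi(\nu+\nu')=\chi(\nu)\chi(\nu').$$
Every element of $\Lambda$ is a difference of dominant weights. It therefore suffices to prove, for dominant $\lambda$, that $\lambda-\theta\lambda\in\Sigma$ and $\chi(\lambda-\theta\lambda)=1$.

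Let $M=V(\lambda)^*$. By Steps 1 and 2, the morphism
$$g=\mathrm{ev}\circ(\Upsilon\otimes\mathrm{id}):M^\phi\otimes V(\lambda)\to\mathbb F$$
has multiplier $1$. Let $S\subseteq V(\lambda)$ and $S'\subseteq M$ be the sums of the weight spaces with weights in $\lambda+Q_X$ and $-\lambda+Q_X$ respectively. These are dual $U_X$-modules, and $\phi$ does not change the $U_X$-action. By (2.3), $g$ agrees with $\mathrm{ev}$ on $S'\otimes S$. By complete reducibility there is a $U_X$-invariant vector $x\in S'\otimes S$ with $g(x)\ne0$.

In $M^\phi\otimes V(\lambda)$, the weights occurring in $x$ lie in $\lambda-\theta\lambda+Q_X$ and are orthogonal to $Q_X$. The weight $\lambda-\theta\lambda$ is itself orthogonal to $Q_X$, so $x$ has weight $\lambda-\theta\lambda$.

For white $i$, the element $E_i$ kills $S$. The element $\phi(E_i)$ has white height $-1$, so it kills $S'$. Hence $x$ is a highest weight vector. The restriction of $g$ to $Ux\cong V(\lambda-\theta\lambda)$ is nonzero and has multiplier $1$, as required.

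**Step 4.** Let $f:M\to M'$ be any morphism. Choose a dual $M''$ of $M'$ with $U$-linear maps $\mathrm{ev}:M'\otimes M''\to\mathbb F$ and $\mathrm{coev}:\mathbb F\to M''\otimes M'$. Put $g=\mathrm{ev}\circ(f\otimes\mathrm{id})$. Then
$$f=(g\otimes\mathrm{id}_{M'})\circ(\mathrm{id}_M\otimes\mathrm{coev}).$$
The left factor has multiplier $1$ by Steps 3 and 1. The right factor is $U$-linear. ∎

## 6. Integrable modules and braid relations

Objects of $\mathcal C$ are integrable $U^\imath$-modules. For split $i$, the required condition follows from (Q3), since $P_{i,m}$ divides $P_{i,m+2}$. For non-split $i\in I'$, the element $B_i$ acts locally finitely. Its degree $-\bar\alpha_i$ has infinite order because $(1+\theta)\alpha_i\ne0$. So $B_i$ acts locally nilpotently.

Conversely, integrable modules are quotients of objects of $\mathcal C$. The argument is close to that of [Wa].

**Lemma 5.** Let $N$ be integrable and $n\in N_\zeta$. Let $\nu\in\Lambda$ satisfy $\bar\nu=\zeta$, with $\nu_i:=\langle h_i,\nu\rangle$ sufficiently large for all white $i$. Then there are $V\in\mathcal C$, a morphism $f:V\to N$ and a top vector $v\in V$ of weight $\nu$ with $f(v)=n$.

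Such $\nu$ exist. Choose $\mu$ with $\langle h_k,\mu\rangle=0$ for black $k$ and $\langle h_i,\mu\rangle>0$ for white $i$. Then add a large multiple of $(1-\theta)\mu=\mu+\tau\mu$ to any lift of $\zeta$.

*Proof.* First suppose that $n\ne0$ and $E_kn=0$ for all $k\in X$. Then $\nu_k\ge0$ and $F_k^{\nu_k+1}n=0$ for $k\in X$. Since the other $\nu_i$ are large, $P_{i,\nu_i}n=0$ for all $i\in I'$.

Let $M(\nu)$ be the Verma module. We have $B_{\mathbf j}v_\nu=F_{\mathbf j}v_\nu+(\text{terms of higher weight})$, so the $B_{\mathbf j}v_\nu$, $\mathbf j\in\mathcal J$, form a basis. By (Q2), the $U^\imath$-module $M(\nu)$ is generated by $v_\nu$ subject only to the relations
$$E_kv_\nu=0\quad(k\in X),\qquad K_hv_\nu=q^{\langle h,\nu\rangle}v_\nu\quad(\theta h=h).$$
Hence there is a morphism $f:M(\nu)\to N$ with $f(v_\nu)=n$.

We claim that $F_i^{\nu_i+1}v_\nu=P_{i,\nu_i}v_\nu$ for $i\in I'$. For black $i$ this is clear. For white non-split $i$, the weight of $Y_i$ is a positive root different from $\alpha_i$, so $Y_i$ kills every $F_i^mv_\nu$. For split $i$, the difference of the two sides lies in the span of the $F_i^av_\nu$ with $a\le\nu_i$. By (Q3) it vanishes in the simple quotient of $U_{\{i\}}v_\nu$, so it is zero.

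Thus $f$ kills the highest weight vectors $F_i^{\nu_i+1}v_\nu$, $i\in I'$. Each of them generates the same submodule over $U^\imath$ as over $U$. So $f$ factors through
$$V_\nu=M(\nu)\Big/\sum_{i\in I'}UF_i^{\nu_i+1}v_\nu\ \in\ \mathcal C .$$

In general, $U_Xn$ is finite-dimensional. Decompose it into simple $U_X$-modules to write $n=\sum_ay_an_a$. Here $n_a$ is a $U_X$-highest weight vector of degree $\zeta+\bar\beta_a$, with $\beta_a\in Q_X^+$, and $y_a\in U_X^-$ has weight $-\beta_a$. Take $V=\bigoplus_aV_{\nu+\beta_a}$ and $v=\sum_ay_av_{\nu+\beta_a}$. ∎

**Lemma 6.** Let $w=r_{i_1}\cdots r_{i_m}$ be a reduced word, and let $v$ be a top vector in an object of $\mathcal C$. If $x=v$, or $x=F_jv$ for some $j$, then $\mathbf t_{i_1}\cdots\mathbf t_{i_m}x=T_wx$.

*Proof.* Let $\nu$ be the weight of $v$. Every weight of $Uv=U^-U_X^+v$ has the form $\nu+\beta$ with $\operatorname{ht}_\circ\beta\le0$.

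Write $w=r_iw'$ with $i=i_1$. By induction on $m$, it suffices to show that $\Upsilon_{X[i]}$ fixes $T_{w'}x$. Lemma 1(b) gives $w'^{-1}\alpha_i>0$. If $\mu\ne0$ and $\Upsilon^\mu_{X[i]}\ne0$, then $\operatorname{ht}_\circ(w'^{-1}\mu)\ge2$ by (2.3) and (3.2). The vector $T_{w'}^{-1}\Upsilon_{X[i]}^\mu T_{w'}x\in Uv$ then has weight $\nu+\beta$ with $\operatorname{ht}_\circ\beta\ge1$. So it is zero. ∎

*Proof of Theorem B and Theorem A(2)–(4).* Let $N$ be integrable. By Lemma 5 there is a surjective morphism $f:V\to N$ with $V\in\mathcal C$. Its kernel is integrable, so it is the image of a morphism $V'\to V$ with $V'\in\mathcal C$. By Proposition 4, the kernel is stable under $\mathbf t_J^{\pm1}$. Hence $\mathbf t_J$ descends to an invertible operator on $N$.

Given another morphism $V''\to N$ with $V''\in\mathcal C$, apply the same construction to $V\oplus V''\to N$. This shows that the operator on $N$ is independent of $f$ and commutes with every morphism from an object of $\mathcal C$. Composing with $f$, we see that it commutes with every morphism $N\to N'$. The identity $\mathbf t_J(bn)=(\mathbf t_Jb\mathbf t_J^{-1})\,\mathbf t_Jn$ descends from $V$, by Theorem A(1).

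By Lemma 5, a family of operators that commutes with all morphisms is determined by its values on top vectors. This gives the uniqueness in Theorem B. By Lemma 6, it also shows that $\mathbf t_{i_1}\cdots\mathbf t_{i_m}$ depends only on $w$.

By (2.3), $\Upsilon_J$ fixes top vectors, so $\mathbf t_J=\mathbf t_{r_J}$. The braid relations follow from Lemma 1(c). This proves Theorem B and A(2).

For A(3), use Step 0 of §4.3 and the relation $\mathbf t_wT_k\mathbf t_w^{-1}=T_{k'}$, where $w\alpha_k=\alpha_{k'}$. This relation holds because quasi $K$-matrices commute with $T_k$.

For A(4), Lemma 1(a) gives $c_i=c_j$, and hence $T_w(B_i)=B_j$. For a top vector $v$ we have $B_iv=F_iv$. So Lemma 6 gives
$$\mathbf t_wB_iv=T_wB_iv=B_jT_wv=B_j\mathbf t_wv .$$
Both $\mathbf t_wB_i$ and $B_j\mathbf t_w$ commute with all morphisms, so they are equal. ∎

## 7. Integrality

We return to arbitrary parameters. The next lemma follows the method of Bao and Wang [BW3].

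**Lemma 7.** Let $J$ be a subdiagram and $v$ a top vector. Then ${}_R\dot L_J\,v={}_R\dot U_J^\imath\,v$.

*Proof.* Let $i\in J$ be white, $m\ge1$ and $\zeta\in\Lambda^\imath$. We first find $b\in U_J^\imath$ such that $b1_\zeta\in{}_R\dot U_J^\imath$ and all weights of $b-F_i^{(m)}$ have white height greater than $-m$. For split $i$, take an ıdivided power from (Q3).

For non-split $i$, put
$$Z=F_iY_i-q_i^{-2}Y_iF_i=c_i\,[F_i,T_X(E_{\tau i})]\,K_i^{-1}.$$
If $\tau i\ne i$, then $Z=0$. If $\tau i=i$, then (3.1) shows that Lusztig's skew derivation ${}_ir$ kills $T_X(E_i)$. In that case $Z\in U_X^+$ by [Lu1, 3.1.6].

In both cases $Z$ commutes with $F_i$. Applying $\phi^{-1}$ shows that $Z$ commutes with $Y_i$. This last statement is unaffected by rescaling $c_i$, so it holds for all parameters.

Put
$$b_m=\sum_{a+a'=m}q_i^{-aa'}\frac{Y_i^a}{[a]_i!}F_i^{(a')} .$$
The relation $F_iY_i^a=q_i^{-2a}Y_i^aF_i+q_i^{1-a}[a]_iZY_i^{a-1}$ gives
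$$B_ib_m=[m+1]_i\,b_{m+1}+q_i^{1-m}Zb_{m-1}.$$
So $b_m\in U_J^\imath$ by induction. Moreover, $Y_i^a/[a]_i!\in R\,T_X(E_{\tau i}^{(a)})K_i^{-a}$. Hence $b=b_m$ has the required properties.

Now let $\mathcal L={}_R\dot L_Jv={}_RU_J^-\,{}_RU_X^+v$. Clearly $\mathcal L\supseteq{}_R\dot U_J^\imath v$. Let $\nu$ be the weight of $v$. Write $\mathcal L=\bigoplus_{d\ge0}\mathcal L_d$, where $\mathcal L_d$ collects the weights $\nu-\beta$ with $\operatorname{ht}_\circ\beta=d$. Then $\mathcal L_0\subseteq{}_R\dot U_J^\imath v$.

For $d>0$, the space $\mathcal L_d$ is spanned by vectors $yF_i^{(m)}v'$, where $y\in{}_RU_X^-$, $i$ is white, $m\ge1$, and $v'\in\mathcal L_{d-m}$ is a weight vector. With $b$ as above,
$$yF_i^{(m)}v'-ybv'\in\bigoplus_{d'<d}\mathcal L_{d'}.$$
Induction on $d$ finishes the proof. ∎

*Proof of Theorem C.* Let $J=X[i]$. By definition, $\mathsf T_{r_i}=T_{r_i}\eta_i^{a_i}$. Lusztig's operators are integral, so Lemma 7 gives $T_{r_i}v\in{}_R\dot U_J^\imath v$ for every top vector $v$.

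Apply Lemma 5 to the trivial module and $n=1$. We obtain
$$1=f(\mathbf t_iv)=\eta_i^{a_i(\nu)}f(T_{r_i}v),\qquad f(T_{r_i}v)\in R .$$
Thus $\eta_i^{-a_i(\nu)}\in R$. This element is a unit, since its fourth power is one. The weights $\nu$ allowed here generate the group $(1-\theta)\Lambda$. Hence $\bar a_i$ factors through $\Lambda^\imath$, and by (2.3) it commutes with $\Upsilon_J$. Consequently
$$\dot{\mathbf t}_i=T_{r_i}\,\epsilon_i\,\Upsilon_J^{-1},\qquad\epsilon_i=\eta_i^{a_i-\bar a_i}:\Lambda\to R^\times .\tag{7.1}$$

(1) We may assume that $n$ is homogeneous. Write $n=f(v)$ as in Lemma 5. Then
$$\dot{\mathbf t}_in=\epsilon_i(\nu)f(T_{r_i}v)\in{}_R\dot U^\imath_J\,n .$$

To treat the inverse, we first show that $\Upsilon_J^{\pm1}$ is integral. Apply what we have just proved, with $I$ replaced by $J$, to a finite-dimensional simple $L_J$-module of highest weight $\lambda$. It shows that $\dot{\mathbf t}_i$ preserves the lattice $\mathcal L={}_R\dot L_Jv_\lambda$. By (7.1), so does $\Upsilon_J^{-1}$. This operator is unipotent, so $\Upsilon_J$ preserves $\mathcal L$ as well.

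We have $\mathcal L={}_RU_J^+v^-$, where $v^-=T_Jv_\lambda$ is a lowest weight vector. For fixed $\mu\in Q_J^+$ and large $\lambda$, the map $u\mapsto uv^-$ is injective on $U^+_\mu$. Hence all weight components of $\Upsilon_J^{\pm1}$ lie in ${}_RU_J^+$.

By (7.1) and Lemma 7, we now have $\dot{\mathbf t}_i^{-1}v\in{}_R\dot L_Jv={}_R\dot U_J^\imath v$. Applying $f$ completes the proof of (1).

(2) By Theorem A(1), $\dot{\mathbf t}_i$ normalizes $\dot U^\imath$. Let $u\in{}_R\dot U^\imath$. Each element $1_\mu\Upsilon_J^{\mp1}u\Upsilon_J^{\pm1}1_\lambda$ is a finite sum of products of elements of ${}_R\dot U$. Conjugation by $T_{r_i}\epsilon_i$ is an automorphism of ${}_R\dot U$, so the same holds when $u$ is replaced by $(T_{r_i}\epsilon_i)^{-1}u\,T_{r_i}\epsilon_i$. By (7.1), both $\dot{\mathbf t}_iu\dot{\mathbf t}_i^{-1}$ and $\dot{\mathbf t}_i^{-1}u\dot{\mathbf t}_i$ lie in ${}_R\dot U^\imath$.

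(3) Let $2\le m_{ij}<\infty$, and now put $J=X[i]\cup X[j]$. The two alternating words give the two paths from $1$ to $r_J$ in the polygon with edges $x\to r_lx$, $l\in\{i,j\}$. In degree $\bar\lambda$, the product of the $\dot{\mathbf t}_l$ along a path equals $\mathbf t_J$ times
$$\prod_{x\to r_lx}\eta_l^{-\bar a_l(x\lambda)} .$$

Left multiplication by $r_J$ exchanges the two paths and reverses their direction. It matches the edge $x\to r_lx$ with the edge $y\to r_{l^*}y$, where $y=r_Jr_lx$. Since $r_J$ negates white heights on $Q_J$, we have $a_{l^*}(y\lambda)=a_l(x\lambda)$.

If $m_{ij}$ is even, then $*$ preserves each of the $\tau$-orbits of $i$ and $j$. If $m_{ij}$ is odd, it exchanges them; in particular $c_i^\diamond=c_j^\diamond$, which justifies the remark after Theorem C. In both cases $\eta_{l^*}=\eta_l$. So the two products agree. ∎

## 8. The universal ıquantum group

The Drinfeld double $\widetilde U$ has generators $E_i,F_i,K_i^{\pm1},K_i'^{\pm1}$. Its relations are those of $U$ with $K_i'$ in place of $K_i^{-1}$, except that $K_iK_i'$ is central rather than equal to $1$. The subalgebra $\widetilde U^\imath$ is generated by the generators with black indices and, for white $i$, by
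$$(K_iK'_{\tau i})^{\pm1},\qquad\widetilde B_i=F_i+T_X(E_{\tau i})K_i' .$$
Here $T_X(E_{\tau i})$ is taken in $\widetilde U^+=U^+$.

Take $c=c^\diamond$ and $\eta=1$. Let $\xi_i=\xi_{\tau i}$ be a square root of $c_i^\diamond$ for white $i$, and let $\xi_k=1$ for $k\in X$. Write $e^\mu$ for the basis of the group algebra $\mathbb F[Q]$. By the triangular decomposition, the assignment
$$E_i\mapsto\xi_iE_i,\qquad F_i\mapsto e^{\alpha_i}F_i,\qquad K_i\mapsto\xi_ie^{\alpha_i}K_i,\qquad K_i'\mapsto\xi_ie^{\alpha_i}K_i^{-1}$$
embeds $\widetilde U$ in $U\otimes\mathbb F[Q]$. Under this embedding, $\widetilde B_i=e^{\alpha_i}B_i$.

Let $\widetilde H$ be generated by $E_k$ and $e^{\alpha_k}F_k$ for $k\in X$, together with the elements
$$K(\mu,\nu)=e^{\mu+\nu}K_{\mu-\nu}\qquad(\mu\in Q,\ \nu\in\tau\mu+Q_X).$$
Let $\widetilde U_J^\imath$ be generated by $\widetilde H$ and the $\widetilde B_i$, $i\in J\setminus X$. Then $\widetilde U^\imath=\widetilde U^\imath_I$.

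*Proof of Theorem D.* Extend $\operatorname{Ad}T_k$, $\operatorname{Ad}\mathbf k$ and $\varrho$ by letting them act on $\mathbb F[Q]$ by $s_k$, $w_J$ and $\tau$ respectively. Extend $\phi$ and $\vartheta$ by the identity.

The first two maps send $K(\mu,\nu)$ to $K(w\mu,w\nu)$, with $w=s_k$ or $w=w_J$. The third sends it to $K(\tau\nu,\tau\mu)$. Together with Lusztig's formulas on the black generators, this shows that all three map $\widetilde H$ onto itself. We now follow the steps of §4.3, keeping track of the factors $e^\mu$.

*Step 0.* The element $e^{s_k\alpha_j}T_k^{\pm1}(F_j)$ is a polynomial in $e^{\alpha_k}F_k$ and $e^{\alpha_j}F_j$, linear in the latter. Applying $\phi^{-1}$ and adding shows that $T_k\otimes s_k$ restricts to an automorphism of $\widetilde U^\imath$ and of $\widetilde U^\imath_J$.

*Step 1.* For white $i\in J$ and $l=\pi i$ we have $w_Xw_J\alpha_i=\theta\alpha_l$. By (4.4), the map $\operatorname{Ad}(T_X\mathbf k)\otimes w_Xw_J$ sends $\widetilde B_i$ to a nonzero multiple of $K(\theta\alpha_l,-\alpha_l)\widetilde B_l$. Hence $\operatorname{Ad}\mathbf k\otimes w_J$ restricts to an automorphism of $\widetilde U_J^\imath$.

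*Step 2.* For $j\notin J$ put $\widetilde{\mathcal N}_j=\widetilde U_J^\imath\,e^{\alpha_j}F_j\,\widetilde U_J^\imath$. We claim that $e^\beta v\in\widetilde{\mathcal N}_j$ for every $v\in L_J\triangleright F_j$ of weight $-\beta$. Multiply (4.5) by $e^{\beta+\alpha_i}$. Its right side becomes
$$(e^{\alpha_i}B_i)(e^\beta v)-e^\beta(K_i^{-1}\triangleright v)\,(e^{\alpha_i}B_i)-\sum_se^{\beta-\mu_s}(x_sK_i^{-1}\triangleright v)\,u_sK(\mu_s,\alpha_i).$$
The claim follows by induction. In particular, $e^{w_J\alpha_j}T_J(F_j)\in\widetilde{\mathcal N}_j$.

*Steps 3 and 4.* The extended $\varrho$ maps $\widetilde{\mathcal N}_{\tau j}$ onto $\widetilde{\mathcal N}_j$. Hence, for both signs,
$$e^{w_J\alpha_j}\,\mathbf k^{\pm1}F_j\mathbf k^{\mp1}=\sum a\,e^{\alpha_j}F_j\,a'\qquad\text{with }a,a'\in\widetilde U_J^\imath .$$
Applying $\vartheta^{-1}$ and adding gives
$$(\operatorname{Ad}\mathbf k\otimes w_J)^{\pm1}(\widetilde B_j)=\sum a\widetilde B_ja'\in\widetilde U^\imath .$$

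So $\operatorname{Ad}\mathbf t_J\otimes r_J$ restricts to an automorphism of $\widetilde U^\imath$. The relations of $\mathrm{Br}(W_X)\rtimes\mathrm{Br}(W^\circ)$ hold in the first tensor factor by Theorem A, and in the second because they hold in $W$. ∎
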